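\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\B{\mathbb B}
\def\f{\mathfrak f}
\DeclareMathOperator{\kod}{kod}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\parskip 1mm

\title[Vaisman's theorem for LCAK metrics]{On Vaisman's theorem for locally conformally almost K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a compact complex manifold, a theorem of Vaisman forbids the coexistence of a K\"ahler metric and a locally conformally K\"ahler metric with non-exact Lee form. We determine exactly when this remains true for almost complex structures on the $4$-manifold underlying a compact K\"ahler surface. A non-zero class $a$ is the Lee class of a locally conformally almost K\"ahler (LCAK) metric whose almost complex structure also admits an almost K\"ahler metric if and only if the surface is neither ruled, nor properly elliptic with $a$ vanishing on the fibers. The almost complex structure can then be chosen compatible with the given K\"ahler form and $C^\infty$-close to the complex structure. In particular, the hard Lefschetz property does not imply Vaisman's conclusion, contrary to a statement in the literature. In arbitrary dimension, we show that Vaisman's theorem holds on uniruled symplectic manifolds and fails on tori, even for structures of the first kind.
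\end{abstract}

\maketitle

\section{Introduction}

A non-degenerate $2$-form $F$ on a manifold $M$ of real dimension $2n\geq 4$ is locally conformally symplectic (LCS for short) if $dF=\theta\wedge F$ for a closed $1$-form $\theta$, called the Lee form. The Lee class $[\theta]\in H^1(M,\R)$ vanishes exactly when $F$ is conformal to a symplectic form. If $J$ is an almost complex structure compatible with $F$, the metric $F(\cdot,J\cdot)$ is locally conformally almost K\"ahler (LCAK), and it is locally conformally K\"ahler (LCK) when $J$ is integrable. We refer to~\cite{Baz} for a survey. By the existence theorems of~\cite{EM,BM}, symplectic forms and LCS forms with non-zero Lee class often live on the same compact manifold. However, Vaisman~\cite{Vai} proved that they are never compatible with the same \emph{integrable} $J$.

It is natural to ask what is left of Vaisman's theorem when $J$ is not integrable. Addison, Dr\u{a}ghici and Lejmi~\cite{ADL}, extending~\cite{AO}, proved it for pluricanonical LCAK metrics, that is, when $J$ is adapted to an LCS structure of the first kind. Lejmi and Wilson~\cite{LW} observed that some hypothesis is needed in general. Theorem~1 of~\cite{LW} (we refer to the arXiv version) asserts that Vaisman's conclusion holds whenever the symplectic form satisfies the hard Lefschetz condition in degree $1$. Our main result settles the question on every manifold underlying a K\"ahler surface and for every Lee class. The answer is governed by the Kodaira dimension $\kod(M)$.

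\begin{thm*}(Theorem~\ref{main})
Let $(M,J,\omega)$ be a compact K\"ahler surface and let $a\in H^1(M,\R)$ be non-zero. The following statements are equivalent:

(i) Some almost complex structure on $M$ is tamed both by a symplectic form and by an LCS form with Lee class $a$;

(ii) Every $C^\infty$-neighborhood of $J$ contains an almost complex structure compatible both with $\omega$ and with an LCS form with Lee class $a$;

(iii) Either $\kod(M)\in\{0,2\}$, or $\kod(M)=1$ and $a$ is non-zero on the general fiber of the elliptic fibration.
\end{thm*}

Thus, on any irregular surface of general type, Vaisman's theorem fails in every non-zero class after an arbitrarily small perturbation of $J$. Since K\"ahler forms have the hard Lefschetz property, the statement of~\cite{LW} quoted above is not correct. Section~\ref{T4} contains a counterexample on $T^4$ which can be checked by hand, independently of the rest of the paper.

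The obstructions in the theorem come from pseudoholomorphic spheres and tori. The obstruction coming from spheres is present in all dimensions.

\begin{thm*}(Theorem~\ref{uniruled})
Let $(M,\omega)$ be a compact uniruled symplectic manifold and let $J$ be tamed by $\omega$. Then every LCS form taming $J$ is conformal to a symplectic form.
\end{thm*}

Furthermore, Gentili and Otiman~\cite{GO} and Pan, Sheng and You~\cite{PSY} recently strengthened Vaisman's theorem: a compact LCK manifold with non-zero Lee class carries no balanced metric. The result of~\cite{ADL} also excludes balanced metrics. The next theorem shows that, in every dimension, integrability cannot be dropped from the former result, and ``adapted'' cannot be weakened to ``compatible'' in the latter.

\begin{thm*}(Theorem~\ref{tori})
For $n\geq2$, the standard complex structure of $T^{2n}$ is a $C^\infty$-limit of almost complex structures compatible both with the standard symplectic form and with an LCS form of the first kind.
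\end{thm*}

Our LCS forms are perturbations $P+\varepsilon A+\varepsilon^2B$ of a form $P$ of rank two, whose kernel is a singular holomorphic foliation. This is modelled on the perturbation of foliations into contact structures by Eliashberg and Thurston~\cite{ET}. The form $A$ destroys holomorphic curves, much as a holomorphic $2$-form does in the work of Lee and Parker~\cite{LP}. We also use Tischler's approximation of closed $1$-forms~\cite{Ti}, Thurston's patching argument for fibrations~\cite{Th}, and Nash's twist in the symplectic form given to it by Gromov~\cite{Gro}.

The paper is organized as follows. In Section~\ref{existence}, we construct LCAK metrics near K\"ahler ones. In Section~\ref{obstructions}, we establish the obstructions and deduce the classification. Section~\ref{examples} is devoted to examples on tori.

\section{LCAK metrics near a K\"ahler structure}\label{existence}

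Manifolds are connected throughout. A $2$-form $F$ \emph{tames} $J$ if $F(X,JX)>0$ for $X\neq0$, and is \emph{compatible} with $J$ if it is in addition $J$-invariant. For a closed $1$-form $\theta$ we put $d_\theta=d-\theta\wedge\cdot$. Thus $d_\theta^2=0$, and $d_\theta=e^t\circ d\circ e^{-t}$ wherever $\theta=dt$. On a complex manifold, $d^c=i(\bar\partial-\partial)$. Signs of top degree forms refer to the symplectic orientation. Standard facts about complex surfaces can be found in~\cite{BHPV}.

\begin{defn}
Let $(M,J,\omega)$ be a compact almost K\"ahler manifold. A class $a\in H^1(M,\R)$ is \emph{realized near $J$} if every $C^\infty$-neighborhood of $J$ contains an almost complex structure compatible both with $\omega$ and with an LCS form with Lee class $a$.
\end{defn}

If $a$ is realized near each member of a sequence of $\omega$-compatible structures converging to $J$, then it is realized near $J$.

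\subsection{A perturbation lemma}

We call a $2$-form $F$ \emph{simple} with respect to $\omega$ if, at each point, the polynomial $\lambda\mapsto(F-\lambda\omega)^n$ has $n$ distinct real roots $\lambda_1,\dots,\lambda_n$. Their product is $F^n/\omega^n$.

\begin{lem}\label{linear}
Fix a symplectic form $\omega$ and a Riemannian metric $g$. Every simple form $F$ determines an $\omega$-compatible almost complex structure $J(F)$, depending pointwise and smoothly on $(F,\omega,g)$, for which $F$ is invariant. If all $\lambda_j>0$, then $F$ is compatible with $J(F)$. If $g=\omega(\cdot,J\cdot)$ and $F$ is $J$-invariant, then $J(F)=J$.
\end{lem}

\begin{proof}
The spaces $E_j=\ker(F-\lambda_j\omega)$ are eigenspaces of $\omega^{-1}F$ and have dimension at least $2$. Hence they are planes and $TM=\bigoplus E_j$. For $X\in E_j$ and $Y\in E_k$ we have $\lambda_j\omega(X,Y)=F(X,Y)=\lambda_k\omega(X,Y)$. So the splitting is orthogonal for both forms, and $F=\lambda_j\omega$ on $E_j$. Let $J(F)$ be the rotation by a right angle in each $(E_j,g)$, oriented by $\omega$. All the assertions follow, the last one because the $E_j$ are then $J$-invariant.
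\end{proof}

\begin{lem}\label{perturb}
Let $(M,J,\omega)$ be a compact almost K\"ahler $4$-manifold and $\theta$ a closed $1$-form. Let $K\subset K'$ be compact subsets of an open set $V$, all possibly empty. Suppose that $A,B$ are $d_\theta$-closed $2$-forms on $M$ and that $P$ is a $2$-form on $M\setminus K$ such that:

(a) on $M\setminus K$, the form $P$ is $J$-invariant and
$$P\wedge\omega>0,\qquad P^2=P\wedge A=0,\qquad A^2+2P\wedge B>0;$$

(b) $A=0$ on $V$;

(c) for each $\varepsilon>0$ there is a smooth $d_\theta$-closed form $P_\varepsilon$ on $M$, equal to $P$ outside $K'$, such that $P_\varepsilon+\varepsilon^2B$ is compatible with $J$ on $V$.

\noindent Then $[\theta]$ is realized near $J$.
\end{lem}

\begin{proof}
The form $F_\varepsilon=P_\varepsilon+\varepsilon A+\varepsilon^2B$ is $d_\theta$-closed, and it is compatible with $J$ on $V$. Choose an open set $W$ with $K'\subset W\Subset V$. On the compact set $M\setminus W$, the forms $F_\varepsilon$ converge smoothly to $P$, which is simple with roots $0$ and $2P\wedge\omega/\omega^2>0$. Moreover, on this set,
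$$F_\varepsilon^2=\varepsilon^2(A^2+2P\wedge B)+O(\varepsilon^3).$$
So for small $\varepsilon$ the form $F_\varepsilon$ is simple there, with positive roots. Apply Lemma~\ref{linear} with $g=\omega(\cdot,J\cdot)$. The structure $J(F_\varepsilon)$ equals $J$ on $V\setminus W$, so it extends by $J$ to $M$. It is compatible with $\omega$ and $F_\varepsilon$, and it converges smoothly to $J$.
\end{proof}

\subsection{Pairs of holomorphic $1$-forms}

On a compact K\"ahler surface, every class in $H^1(M,\R)$ contains the real part of a holomorphic $1$-form $\varphi$. Our first construction uses a second form $\psi$, which is allowed to be twisted by a flat unitary line bundle.

\begin{prop}\label{pair}
Let $(M,J,\omega)$ be a compact K\"ahler surface and $\varphi=\theta+i\beta$ a holomorphic $1$-form. Let $\psi$ be a $(1,0)$-form with $\varphi\wedge\psi\not\equiv0$ and $d\psi=i\gamma\wedge\psi$, where $\gamma$ is real and closed. Let $K_0$ be the union of those components of the curve $D=\{\varphi\wedge\psi=0\}$ on which $\varphi$ pulls back to zero. Suppose that $K_0$ is empty or has negative definite intersection matrix, that $\psi$ pulls back to zero on its components, and that $\gamma$ is exact near $K_0$. Then $[\theta]$ is realized near $J$.
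\end{prop}

\begin{proof}
Locally, $\psi$ is a unimodular multiple of a closed holomorphic form, so $D$ is indeed a complex curve, possibly empty. Let $D_1$ be the union of its remaining components. Let $K$ consist of $K_0$, the singular points of $D_1$, and the finitely many zeros of $\varphi|_{D_1}$. Then $\varphi$ has no zeros outside $K$, and $D\setminus K$ is smooth and transverse to $\ker\varphi$. Put
$$P=\theta\wedge\beta=\tfrac i2\varphi\wedge\bar\varphi,\qquad Q=\tfrac i2\psi\wedge\bar\psi.$$
We have $P\wedge Q\geq0$, with equality exactly on $D$. On a neighborhood $U$ of $K$ we can write
$$\varphi=dk,\qquad \gamma=dc,\qquad \psi=e^{ic}dh,$$
with $k,h$ holomorphic and vanishing on $K$. Indeed, local primitives of $\varphi$ and of $e^{-ic}\psi$ are locally constant on $K$, so those vanishing on $K$ glue together. Let $t=\re k$. For a real function $u$, the form $d_\theta(d^cu-u\beta)$ has type $(1,1)$; on $U$ it equals $e^tdd^c(e^{-t}u)$.

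\emph{Step 1: positivity along $D$.} Since $K_0$ is negative definite, it supports a divisor $E$ such that $\mathcal O(-E)$ is ample on $K_0$. This bundle has a metric with positive curvature near $K_0$ (see~\cite{Gra}), which we may take to be flat outside a smaller neighborhood than $U$. At the isolated points of $K$, we use $dd^c$ of a cut-off of $|z|^2$. We obtain a closed $(1,1)$-form $\Theta$, compactly supported in $U$ and positive on a neighborhood $U'$ of $K$.

Let $s$ be a section defining $D_1$, and let $\zeta\geq0$ vanish near $K$ and be positive outside $U'$. With $u_1=\zeta\|s\|^2$, set
$$B_0=e^t\Theta+C\,d_\theta(d^cu_1-u_1\beta).$$
At points of $D_1$, the last term equals $C\zeta\,dd^c\|s\|^2$. By transversality, its product with $P$ is non-negative on $D_1$ and positive on the compact set $D_1\setminus U'$. So for $C$ large, $B_0$ is positive near $K$ and $P\wedge B_0>0$ on $D\setminus K$. It follows that, for small $\delta>0$,
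$$P\wedge(Q+\delta B_0)>0\quad\text{on }M\setminus K.$$

\emph{Step 2: cutting off $\psi$.} Let $\chi$ vanish near $K$ and equal $1$ outside a compact subset of $U$. Let $\psi'$ be $e^{ic}d(\chi h)$ on $U$ and $\psi$ elsewhere, and put $Q'=\frac i2\psi'\wedge\bar\psi'$. Then $d\psi'=i\gamma\wedge\psi'$ and, with $u=|h|^2/4$,
$$Q-Q'=d\big((1-\chi^2)d^cu\big).$$
We define the $d_\theta$-closed form
$$B=\delta B_0+d_\theta\big((1-\chi^2)(d^cu-u\beta)\big).$$
Near $K$, the last term is $e^tdd^c(e^{-t}u)$, which equals $Q\geq0$ at the points of $K$. So $B$ is a positive $(1,1)$-form near $K$. Since $P\wedge\theta=P\wedge\beta=0$, we also have
\begin{equation}\label{QB}
P\wedge(Q'+B)=P\wedge(Q+\delta B_0)>0\quad\text{on }M\setminus K.
\end{equation}

\emph{Step 3: the form $A$.} Fix a compact smooth neighborhood of $K$ in $U$. The classes vanishing on it form a rational subspace of $H^1(M,\R)$ containing $[\beta]$ and $[\gamma]$. This subspace has a basis of closed forms $\eta_j$ which vanish near $K$ and have periods in $2\pi\Z$. For each $N>0$, there are therefore $c_j\in[0,1)$ such that, with
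$$\beta_N=\beta+\frac1N\sum c_j\eta_j,$$
the form $N\beta_N+\gamma$ has periods in $2\pi\Z$. The forms $P_N=\theta\wedge\beta_N$ are $d_\theta$-closed, converge smoothly to $P$, and equal $P$ on a fixed neighborhood of $K$. For large $N$, inequality~\eqref{QB} thus holds with $P_N$ in place of $P$, and $P_N\wedge\omega>0$ outside $K$. The structures $J_N=J(P_N)$ extend by $J$ across $K$ and converge smoothly to $J$.

Write $N\beta_N+\gamma=dz$ with $z:M\to\R/2\pi\Z$, and $e^{-iz}\psi'=\alpha_1+i\alpha_2$. Then $d\alpha_1=N\beta_N\wedge\alpha_2$ and $\alpha_1\wedge\alpha_2=Q'$. Hence
$$A=N^{-1/2}d_\theta\alpha_1=N^{-1/2}(N\beta_N\wedge\alpha_2-\theta\wedge\alpha_1)$$
vanishes near $K$ and satisfies $P_N\wedge A=0$ and $A^2=2P_N\wedge Q'$. Lemma~\ref{perturb} applies to $(J_N,P_N,A,B)$, with $P_\varepsilon=P_N$ for all $\varepsilon$. So $[\theta]$ is realized near $J_N$ for all large $N$, and therefore near $J$.
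\end{proof}

\subsection{Fibrations of genus at least two}

We now consider classes pulled back by a fibration $f:M\to\Sigma$. The main difficulty comes from the singular fibers, which need not be reduced.

Suppose that $f$ is holomorphic near a fiber $\{\tau=0\}$, where $\tau$ denotes both a coordinate on $\Sigma$ and its composition with $f$. Let $C$ be a component of multiplicity $m$, and let $C^\circ\subset C$ be the set where the reduced fiber is smooth. This is a punctured Riemann surface. Along $C^\circ$, the function $x=\tau^{1/m}$ is a transverse coordinate, defined up to roots of unity. So a section of $K_M|_{C^\circ}$ can be written $dx\wedge\eta$, where $\eta$ is a $1$-form on $C^\circ$ defined up to the inverse roots of unity. We say that $C$ is \emph{good} if there is a non-zero holomorphic section such that, at each puncture $v=0$,
\begin{equation}\label{good}
\eta=v^{-\nu}\,(\text{holomorphic function})\,dv\quad\text{for some }0\leq\nu<1.
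\end{equation}
This property passes to the strict transform of $C$ under blow-ups. A component with $m=1$ and positive geometric genus is good.

\begin{defn}
Let $(M,J,\omega)$ be a compact almost K\"ahler $4$-manifold. A smooth map $f$ onto a compact oriented surface $\Sigma$ is a \emph{good fibration} if:

(a) its set $\Delta$ of critical values is finite, and its regular fibers, with their natural orientation, are connected $J$-holomorphic curves of genus at least $2$;

(b) near each singular fiber, $J$ is integrable and $f$ is holomorphic for some coordinate on $\Sigma$, and each singular fiber has a good component.
\end{defn}

\begin{lem}\label{deform}
Let $(M,J,\omega)$ be a compact K\"ahler surface and $f:M\to\Sigma$ a holomorphic map with connected fibers of genus at least $2$. Then $(J,f)$ is a $C^\infty$-limit of pairs $(J',f')$, where $J'$ is $\omega$-compatible and $f'$ is a good fibration for $J'$.
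\end{lem}

\begin{proof}
By Moser's argument, we may also change $\omega$ by a $C^\infty$-small exact form. Let $M\to M'$ be the contraction to the relatively minimal model. It is an isomorphism outside a finite set $Y\subset M'$. We work on $M'$, and we alter $J$ and $\omega$ only on spherical shells disjoint from $Y$, so that everything lifts to $M$.

\emph{Step 1: a local move.} Let $p$ be a point of a singular fiber $\{\tau=0\}$. Take a small coordinate ball $\B$ centered at $p$ and a closed concentric shell $S\subset\B\setminus Y$. We may assume that $f(\overline\B)$ contains no other critical value of $M\to\Sigma$. We may also assume that the reduced fiber is smooth in $\B\setminus\{p\}$, and that a linear function $v$ restricts to a local coordinate on it there. Consider on $\B$ one of the following families, with small parameter $b$:
\begin{itemize}
\item[($\alpha$)] $\tau=h^mR$, with $h$ reduced and prime to $R$, and $\tau_b=(h-b)^mR$ for $b\in\C$;
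\item[($\beta$)] the fiber is reduced, and $\tau_b=\tau+b$ for $b$ a complex affine function.
\end{itemize}
Near a point of $S$ where the fiber has multiplicity $k$, the pair $(\tau^{1/k},v)$ is a coordinate system, and $\tau_b$ has a holomorphic $k$-th root close to $\tau^{1/k}$. The equation
$$(\tau^{1/k},v)\circ\Phi_b=(\tau_b^{1/k},v)$$
does not depend on the choice of root. For some fixed $r>0$, it therefore defines a holomorphic map $\Phi_b$ near $S\cap\{|\tau|\leq3r\}$, close to the identity, with $\tau\circ\Phi_b=\tau_b$.

Let $\chi$ be a function on $S$ equal to $1$ near the inner sphere and to $0$ near the outer sphere, and put $\Psi_b=\chi\Phi_b+(1-\chi)\mathrm{id}$. On the tube $\{|\tau|\leq3r\}$ define
$$(J_b,f_b)=\begin{cases}(J,\tau_b)&\text{inside }S,\\ (\Psi_b^*J,\ \tau\circ\Psi_b)&\text{on }S,\\ (J,\tau)&\text{outside }S.\end{cases}$$
Then $J_b$ is smooth and integrable, and $f_b$ is $J_b$-holomorphic. The direct image of $\omega$ is a closed positive current on $\B$, so $\omega=dd^c\rho$ on $S$ with $\rho$ smooth. The $1$-form $\mu_b=d^c_{J_b}\rho-d^c_J\rho$ vanishes near both spheres, and $\omega+d\mu_b$ is K\"ahler for $J_b$ on the tube.

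In the region $S\cap\{2r\leq|\tau|\leq3r\}$, we cut off $\mu_b$ and we interpolate between $f_b$ and $\chi\tau_b+(1-\chi)\tau$. This gives a global symplectic form $\omega_b$ cohomologous to $\omega$, and a global map $f_b$ equal to $\tau_b$ inside $S$ and to $f$ outside $S$. Both converge smoothly as $b\to0$. In particular, the critical points of $f_b$ in $\B$ lie in $\{|\tau|<r\}$.

Choose metrics $g_b$ converging to the original metric, equal to it off $S$, and equal to $\omega_b(\cdot,J_b\cdot)$ on $\{|\tau|\leq2r\}$. Where $f_b$ is a submersion, apply Lemma~\ref{linear} to $\omega_b$, $g_b$ and the pull-back by $f_b$ of an area form. The resulting structure makes the fibers holomorphic. It agrees with $J_b$ on $\{|\tau|<2r\}$ and with $J$ off $S$, so it extends to $M$ and converges smoothly to $J$.

The only critical points of $f_b$ on $S$ lie in $\{f_b=0\}$. A curve of critical points inside $S$ would have to reach $S$. So any new singular fiber other than $\{f_b=0\}$ is reduced, and it lies in the region where $J_b$ is integrable and $f_b$ is holomorphic.

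\emph{Step 2: non-reduced fibers.} Write such a fiber of $M'$ as $mC+C_1$, where $C$ is the reduced union of the components of maximal multiplicity $m$. Apply move ($\alpha$), with $h$ an equation of $C$ and $b$ generic, simultaneously at all points of $C$ where the reduced fiber is singular. The new central fiber is $mC'+C_1'$. Here $C'$ is smooth, is homologous to $C$, and meets the reduction of $C_1'$ transversally at smooth points. All multiplicities of $C_1'$ are less than $m$. By Riemann--Roch and adjunction,
$$h^0(C',K_{M'}|_{C'})\geq\tfrac12\,(K_{M'}\cdot C-C^2).$$
Relative minimality gives $K_{M'}\cdot C\geq0$. Zariski's lemma gives $C^2\leq0$, with equality only if $mC$ is the whole fiber. In that case $K_{M'}\cdot C>0$, because the genus is at least $2$. So $K_{M'}$ has a non-zero section over some component of $C'$.

At a point of $C'\cap C_1'$ there are coordinates with $\tau=u^mv^k$ and $k<m$. Then $x=uv^{k/m}$, so $du\wedge dv=dx\wedge v^{-k/m}dv$ along $C'$. Hence~\eqref{good} holds and the component is good.

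\emph{Step 3: reduced fibers.} The other singular fibers of $M'$ now have isolated critical points. Apply move ($\beta$) at each of these points, with generic $b$ and in balls avoiding the fibers already treated. The resulting critical points are non-degenerate and have distinct critical values. A fiber of arithmetic genus at least $2$ with at most one node has a component of positive geometric genus, which is good. Since goodness survives blow-ups, the induced fibration of $M$ is good.
\end{proof}

The next lemma is where the non-exactness of the Lee form is used.

\begin{lem}\label{twist}
Let $\Sigma^\circ$ be a compact oriented surface with finitely many points removed, and let $\theta_0$ be a closed non-exact $1$-form on it. Let $(H,\langle\cdot,\cdot\rangle,\nabla^0)$ be a flat symplectic vector bundle of rank at least $4$. Put $\nabla=\nabla^0-\theta_0$ and, for a section $s$,
$$\Pi(s)(X,Y)=\langle\nabla_Xs,\nabla_Ys\rangle.$$
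Given a section near the punctures with $\Pi>0$, there is a global section with $\Pi>0$ which agrees with it near the punctures.
\end{lem}

\begin{proof}
Extend the given germs arbitrarily to a section $s$. Let $\Omega$ be an area form equal to $\Pi(s)$ near the punctures. The compactly supported cohomology of $d_{2\theta_0}$ in degree $2$ is dual to the space of solutions of $dh=-2h\theta_0$. This space is zero since $\theta_0$ is not exact. Hence $\Omega-\Pi(s)=d_{2\theta_0}\mu$ with $\mu$ compactly supported. It suffices to show that a modification of $s$ on a fixed compact set can add $d_{2\theta_0}\mu$ to $\Pi(s)$, up to an arbitrarily $C^0$-small error.

Write $\mu=\sum\chi_j^2\mu$, with each $\chi_j$ supported in a coordinate square. On a square, $\theta_0=dt$, and $e^{-2t}\langle\cdot,\cdot\rangle$ is $\nabla$-parallel. After multiplying the pairing and $\mu$ by $e^{-2t}$, we may thus assume there that $\theta_0=0$ and that $s$ takes values in a fixed symplectic vector space. Using $p\,dx=(p+C)\,dx+C\,d(-x)$ with $C$ large, we write $\chi_j^2\mu$ as a sum of forms $\frac12r^2du$. Here $r$ is smooth and compactly supported, and $u$ is a coordinate or its negative. We add these finitely many terms one at a time.

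Let $v$ be the other coordinate. By Sard's theorem, adding $vw$ to $s$ for a small generic vector $w$ makes $\partial_vs$ nowhere zero on the closed square; we cut this perturbation off in a larger square. Since the rank is at least $4$ and the square is contractible, $(\partial_vs)^\perp$ contains a field of symplectic planes. Choose a frame $e_1,e_2$ of this field with $\langle e_1,e_2\rangle=1$, parallel in the $v$ direction for the induced connection. Thus $\langle\partial_ve_j,e_k\rangle=0$. Put
$$e=\cos(Nu)\,e_1+\sin(Nu)\,e_2,\qquad e'=-\sin(Nu)\,e_1+\cos(Nu)\,e_2,\qquad s_N=s+N^{-1/2}re.$$
Then
$$\partial_vs_N=\partial_vs+N^{-1/2}\big((\partial_vr)e+r\,\partial_ve\big),\qquad \partial_us_N=\partial_us+N^{1/2}re'+O(N^{-1/2}).$$
We have $\langle\partial_vs,e'\rangle=\langle\partial_ve,e'\rangle=0$ and $\langle e,e'\rangle=1$. Therefore
$$\Pi(s_N)=\Pi(s)+d(\tfrac12r^2du)+O(N^{-1/2}),$$
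as required.
\end{proof}

\begin{prop}\label{fibered}
Let $(M,J,\omega)$ be a compact K\"ahler surface and $f:M\to\Sigma$ a holomorphic map with connected fibers of genus at least $2$. Then every non-zero $a\in f^*H^1(\Sigma,\R)$ is realized near $J$.
\end{prop}

\begin{proof}
By Lemma~\ref{deform}, it is enough to treat a good fibration. Represent $a$ by $\theta=f^*\theta_0$, with $\theta_0=0$ near $\Delta$. For each $p\in\Delta$ choose a good component $C_p$, of multiplicity $m=m_p$, and let
$$K=\bigcup_{p\in\Delta}\big(f^{-1}(p)\setminus C_p^\circ\big).$$
Let $P$ be the pull-back of an area form on $\Sigma^\circ=\Sigma\setminus\Delta$ which equals $dd^c|\tau|^{2/m}$ near each $p\in\Delta$. Near $C_p^\circ$ we have $P=2i\,dx\wedge d\bar x$. So $P$ is smooth, $d_\theta$-closed and $J$-invariant on $M\setminus K$, where it satisfies $P^2=0$ and $P\wedge\omega>0$.

\emph{Step 1: the form $A$.} Fix $p\in\Delta$ and let $\eta$ be as in~\eqref{good}. At each puncture, $\eta$ has a primitive $w=O(|v|^{1-\nu})$ with the same monodromy. Replace $\eta$ there by $d(\chi(|v|/r)w)$, where $\chi=0$ near $0$ and $\chi=1$ on $[1,\infty)$. This changes $\eta$ by $O(r^{1-\nu})$ in $L^2$. For small $r$ we obtain a closed, compactly supported form $\eta'$ with the same monodromy, such that
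$$q=\tfrac i8\,\eta'\wedge\bar\eta'\quad\text{satisfies}\quad\int_{C_p^\circ}q>0.$$
Let $\pi$ be a tubular retraction onto a relatively compact open subset of $C_p^\circ$ containing $\supp\eta'$. The form $\lambda_p=\re(x\,\pi^*\eta')$ is single valued, and it extends by zero to the preimage $U_p$ of a small disc about $p$. We take the disc so small that $\theta=0$ on $U_p$ and that $\pi$ restricts to an orientation preserving $m$-fold covering on the regular fibers in $U_p$. The form $\lambda_p$ is closed on the fibers, vanishes near $K$, and satisfies
\begin{equation}\label{localA}
(d\lambda_p)^2=\big(\re(dx\wedge\pi^*\eta')\big)^2=2P\wedge\pi^*q.
\end{equation}

Let $H\to\Sigma^\circ$ be the flat bundle of first real cohomology groups of the fibers, with the pairing $\langle\alpha,\alpha'\rangle=-\int\alpha\wedge\alpha'$. A $1$-form $\lambda$ which is closed on the fibers defines a section $s$ of $H$. In coordinates $(y_1,y_2)$ on the base,
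$$d_\theta\lambda=dy_1\wedge\alpha_1+dy_2\wedge\alpha_2,$$
where the restriction of $\alpha_j$ to a fiber represents $\nabla_{\partial/\partial y_j}s$. Hence $P\wedge d_\theta\lambda=0$, and the fiber integral of $(d_\theta\lambda)^2$ is $2\Pi(s)$.

By~\eqref{localA}, the sections defined by the $\lambda_p$ satisfy $\Pi>0$. Extend them by Lemma~\ref{twist}. Using a partition of unity on the base, represent the extension by a $1$-form $\lambda$ on $M$ which is closed on the fibers. After shrinking the discs, we may assume that $\lambda=\lambda_p$ on $U_p$. Then $A=d_\theta\lambda$ vanishes near $K$ and satisfies $P\wedge A=0$, and $A^2$ has positive fiber integral over $\Sigma^\circ$.

\emph{Step 2: the form $B$.} For $p\in\Delta$ and $\delta>0$ small, choose a $2$-form $q'\geq0$, compactly supported in the image of $\pi$, such that $m\int(q-q')$ is $\delta$ times the $\omega$-area of a regular fiber. The closed form
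$$B_p=\delta\omega+\pi^*(q'-q)$$
on $U_p$ equals $\delta\omega$ near $K$ and has zero integral on the fibers. By~\eqref{localA},
$$A^2+2P\wedge B_p=2P\wedge(\delta\omega+\pi^*q')>0\quad\text{on }U_p\setminus K.$$
The components of $f^{-1}(p)$ form a basis of $H_2(U_p,\R)$, and by Zariski's lemma the fiber class spans the kernel of their intersection matrix. So $[B_p]$ is a combination of their Poincar\'e duals. In other words, $B_p=\xi_p+d\mu_p$, with $\xi_p$ closed and compactly supported in $U_p$.

For $p\notin\Delta$, we have $A^2=2P\wedge q_p$ along $f^{-1}(p)$, where $q_p$ is a $2$-form on the fiber with positive integral. Choose a $1$-form $\mu_p$ such that $q_p+d\mu_p>0$ on this fiber, and put $\xi_p=0$ and $B_p=d\mu_p$. Then $A^2+2P\wedge B_p>0$ over a disc about $p$.

Take a finite partition of unity $\chi_p$ subordinate to these discs, with $\chi_p=1$ near $\{p\}\cup f(\supp\xi_p)$ for $p\in\Delta$. Pull it back to $M$ and set
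$$B=\sum\xi_p+d_\theta\Big(\sum\chi_p\mu_p\Big).$$
This form is $d_\theta$-closed and equals $\delta\omega$ near $K$. Since $P\wedge\theta=P\wedge d\chi_p=0$, we get
$$A^2+2P\wedge B=\sum\chi_p\,(A^2+2P\wedge B_p)>0\quad\text{on }M\setminus K.$$

\emph{Step 3: smoothing $P$.} On a neighborhood $V$ of $K$, the structure $J$ is integrable, $\theta=0$, $A=0$, $B=\delta\omega$, and $P=dd^cu$ with $u=|\tau|^{2/m}$. Let $0\leq\chi\leq1$ have compact support $K'\subset V$ and equal $1$ near $K$. The functions $u_\kappa=(|\tau|^2+\kappa)^{1/m}$ are smooth and plurisubharmonic. As $\kappa\to0$, they converge to $u$ in $C^1$ on $\supp d\chi$. Indeed, this is clear away from $C_p^\circ$, and near $C_p^\circ$ we have $u_\kappa=(|x|^{2m}+\kappa)^{1/m}$, whose gradient is $O(|x|)$ uniformly in $\kappa$. Hence
$$dd^c\big(\chi u_\kappa+(1-\chi)u\big)\geq-o(1)\,\omega .$$
Given $\varepsilon$, we take $\kappa$ small, and let $P_\varepsilon$ be this form on $V$ and $P$ elsewhere. All the hypotheses of Lemma~\ref{perturb} are now satisfied.
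\end{proof}

\section{Obstructions and the classification}\label{obstructions}

\subsection{Uniruled manifolds}

Recall that a compact symplectic manifold is \emph{uniruled} if it has a non-zero genus zero Gromov--Witten invariant, in a non-zero homology class, with a point constraint. For any tame $J$, these invariants are obtained by evaluating products of classes $ev_j^*b_j$ on the virtual fundamental class. The latter is a linear functional on the \v{C}ech cohomology of the compact space $\overline{\mathcal M}$ of stable $J$-holomorphic maps~\cite{Par}.

\begin{thm}\label{uniruled}
Let $(M,\omega)$ be a compact uniruled symplectic manifold and let $J$ be tamed by $\omega$. Then every LCS form taming $J$ is conformal to a symplectic form.
\end{thm}

\begin{proof}
Let $(F,\theta)$ be such a form and put $a=[\theta]$. Cover $M$ by open sets $U_j$ on which $\theta=dt_j$, so that the cocycle $t_j-t_k$ represents $a$ up to sign. Let $u\in\overline{\mathcal M}$ be a stable map of genus zero whose first marked point $z$ is sent to $U_j$. Its domain is simply connected, so $u^*\theta$ has a unique continuous primitive $t$ with $t(z)=t_j(u(z))$. Since $F$ tames $J$ and $u$ is not constant,
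$$E_j(u)=\int e^{-t}u^*F>0.$$
This number is the period of a closed form on a lift of $u$ to the universal cover of $M$. The homology class of the lift is preserved under Gromov convergence, so $E_j$ is locally constant on $ev_1^{-1}(U_j)$. Moreover,
$$\log E_k-\log E_j=ev_1^*(t_j-t_k).$$
Hence $ev_1^*a=0$ in $\check H^1(\overline{\mathcal M},\R)$. If $a\neq0$, Poincar\'e duality gives a class $b$ such that $a\smile b$ is dual to a point. Then every genus zero invariant with a point constraint vanishes, a contradiction.
\end{proof}

\subsection{Ruled and properly elliptic surfaces}

We use the following facts about a compact symplectic $4$-manifold $(X,\Omega)$ with canonical class $K_\Omega$. Holomorphic curves are allowed to be disconnected and to have multiplicities.
\begin{itemize}
\item[(F1)] If $X$ contains a smoothly embedded sphere of non-negative square and of infinite order in homology, then $(X,\Omega)$ is rational or ruled~\cite{Li}. If also $b_1>0$, it contains a symplectic sphere of square zero, whose class is represented by a holomorphic curve for every tame almost complex structure~\cite{McD}.
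\item[(F2)] If $b^+>1$ and $H^2(X,\Z)$ is torsion-free, then $\pm K_\Omega$ are Seiberg--Witten basic classes. Whenever $2e-K_\Omega$ is basic, the Gromov invariant of $e$ is non-zero~\cite{Tau}. For $e\neq 0$, the dual of $e$ is then represented by a holomorphic curve for every tame almost complex structure (see~\cite{McD2}).
\end{itemize}

\begin{prop}\label{rigid}
Let $M$ be a compact K\"ahler surface and $f:M\to\Sigma$ a holomorphic map onto a curve, with connected fibers. Suppose that the general fiber is rational, or that it is elliptic and $\kod(M)=1$. If $a\in f^*H^1(\Sigma,\R)$ is non-zero, then no almost complex structure on $M$ is tamed both by a symplectic form and by an LCS form with Lee class $a$.
\end{prop}

\begin{proof}
Suppose that $I$ is tamed by a symplectic form $\Omega$ and by such an LCS form $F$. This situation lifts to finite covers. Note that $\Sigma$ has positive genus.

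\emph{Step 1: a smooth model.} In the elliptic case the base orbifold has a finite smooth cover, so after an unramified covering of $M$ there are no multiple fibers. Let $12n$ be the Euler number of the minimal model. If $n>0$, the minimal model is diffeomorphic to the fiber sum of $E(n)$ and $\Sigma\times T^2$~\cite{FM,GS}, and all of $H^1$ comes from the base. If $n=0$, it is a K\"ahler elliptic bundle over a curve of genus at least $2$, and it becomes smoothly trivial over a finite cover of $\Sigma$. We may therefore replace $f$ by the standard smooth fibration of a blow-up of this fiber sum or product.

Let $\f$ be the fiber class, and let $E_j$ be the exceptional classes. The Seiberg--Witten basic classes of the elliptic model are
\begin{equation}\label{basic}
(d-2k)\f+\sum\pm E_j,\qquad 0\leq k\leq d,\qquad d=2\,\mathrm{genus}(\Sigma)-2+n>0,
\end{equation}
see~\cite{Bru,FM2,GS}. In all cases, fix a disc $D_0\subset\Sigma$ containing the critical values. Except in the elliptic case with $n=0$, the fundamental group of a regular fiber dies in $f^{-1}(D_0)$.

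After a conformal change, the Lee form of $F$ is $f^*\theta_0$. The integral $h$ of $F$ over the regular fibers satisfies $dh=h\theta_0$ (compare~\cite{OPV}). Since $\theta_0$ is not exact,
\begin{equation}\label{zeroarea}
\int_{f^{-1}(p)}F=0\quad\text{for every regular value }p.
\end{equation}

\emph{Step 2: curves in the fiber class.} Let $\Sigma'\to\Sigma$ be a finite cover, and let $f:X\to\Sigma'$ be the induced fibration, with the lifted structures. It is a model of the same type. We claim that $X$ contains an $I$-holomorphic curve $S$ in the class $\pm\f$.

In the ruled case, (F1) gives a symplectic sphere of square zero. Spherical classes are combinations of $\f$ and the $E_j$, so its class is $k\f$. Adjunction gives $k\,K_\Omega\cdot\f=-2$, and $K_\Omega\cdot\f$ is even. So $k=\pm1$.

In the elliptic case, $b^\pm(X)>1$. If $X$ contains a sphere of negative square, (F1) forces $\Omega$ to induce the standard orientation. Otherwise $X=\Sigma'\times T^2$, and we can arrange this by reflecting the fiber. By (F2) and~\eqref{basic}, one of the classes $\pm2\f-K_\Omega$ is basic, and the claim follows.

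\emph{Step 3: localization.} The $\Omega$-area of $S$ is $|\Omega\cdot\f|$, which does not depend on the cover. By the monotonicity lemma, $S$ is covered by a bounded number of unit balls, for a metric lifted from $M$. After merging balls that overlap, $f(S)$ is therefore covered by a bounded number of disjoint closed balls of bounded radius in $\Sigma'$.

Since $\pi_1(\Sigma)$ is infinite and residually finite, we can take the injectivity radius of $\Sigma'$, and the degree of the cover, as large as we like. Then these balls are embedded discs, and they miss some lift $D_0'$ of $D_0$. Joining them by thin strips, we find a closed disc $D$, disjoint from $D_0'$, whose interior contains $f(S)$ and whose boundary contains no critical value. Put $U=f^{-1}(D)$.

The restriction $H^1(X,\R)\to H^1(X\setminus U,\R)$ is onto. In the elliptic case with $n=0$, this follows from the K\"unneth formula. In the other cases, the fundamental group of the fiber dies over $D_0'$, so
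$$H^1(X\setminus U,\R)=H^1(\Sigma'\setminus D,\R)=H^1(\Sigma',\R).$$
By duality, $H_3(X,\R)\to H_3(X,U;\R)$ is onto, so $H_2(U,\R)\to H_2(X,\R)$ is injective. Thus $S$ is homologous \emph{in $U$} to a regular fiber, up to sign.

On $D$ we have $\theta_0=dt$, so $e^{-t}F$ is closed on $U$. Its integral over $S$ vanishes by~\eqref{zeroarea}. This is impossible, since it tames $I$.
\end{proof}

\subsection{The classification}

\begin{thm}\label{main}
Let $(M,J,\omega)$ be a compact K\"ahler surface and let $a\in H^1(M,\R)$ be non-zero. The following statements are equivalent:

(i) Some almost complex structure on $M$ is tamed both by a symplectic form and by an LCS form with Lee class $a$;

(ii) Every $C^\infty$-neighborhood of $J$ contains an almost complex structure compatible both with $\omega$ and with an LCS form with Lee class $a$;

(iii) Either $\kod(M)\in\{0,2\}$, or $\kod(M)=1$ and $a$ is non-zero on the general fiber of the elliptic fibration.
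\end{thm}

\begin{proof}
The implication (ii) $\Rightarrow$ (i) is trivial. Let $\varphi$ be the holomorphic $1$-form with $[\re\varphi]=a$.

Suppose that (iii) fails. If $\kod(M)=-\infty$, then $M$ is a blow-up of an irrational ruled surface, and $a$ comes from the base. If $\kod(M)=1$, then $\varphi$ vanishes on the general fiber, so again $a$ comes from the base. By Proposition~\ref{rigid}, (i) fails.

It remains to prove (iii) $\Rightarrow$ (ii). If $\kod(M)=0$, the minimal model is a torus or a bielliptic surface, because $b_1>0$. For a torus, let $\psi$ be a holomorphic $1$-form independent of $\varphi$, and let $\gamma=0$. A bielliptic surface is a quotient of $\C^2$ by maps $(z,w)\mapsto(z+b,\rho(b)w+c)$, where $\varphi=dz$ and $\rho$ is a unitary character of the lattice of translations $b$. Choose a real linear function $\ell$ with $e^{-i\ell(b)}=\rho(b)$. Then $\psi=e^{i\ell(z)}dw$ descends to the quotient, and $d\psi=i\gamma\wedge\psi$ with $\gamma=d\ell$. In both cases, after pulling back to $M$, the zero set of $\varphi\wedge\psi$ is the exceptional curve. So Proposition~\ref{pair} applies.

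Now let $\kod(M)\geq1$. Let $T$ be the quotient of the Albanese torus by the largest complex subtorus on which $\varphi$ vanishes, and let $\alpha:M\to T$ be the induced map. The form $\varphi$ comes from $T$. If $\varphi$ pulls back to zero on an irreducible curve, it vanishes on the image of the Jacobian of the normalization. Hence $\alpha$ contracts every such curve.

If $\alpha(M)$ is a surface, there is a holomorphic form $\psi$ coming from $T$ with $\varphi\wedge\psi\not\equiv0$. The curves contracted by the generically finite map $\alpha$ have negative definite intersection matrix, and $\psi$ pulls back to zero on them. So Proposition~\ref{pair} applies with $\gamma=0$.

If $\alpha(M)$ is a curve, the Stein factorization gives a map $f:M\to\Sigma$ with connected fibers and $a\in f^*H^1(\Sigma,\R)$. The general fiber is not rational, since $\kod(M)\geq1$. If it were elliptic, we would have $\kod(M)=1$, and $f$ would be the unique elliptic fibration of $M$, contrary to (iii). So the genus is at least $2$, and Proposition~\ref{fibered} applies.
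\end{proof}

\begin{cor}
Let $M$ be a compact K\"ahler surface. Vaisman's theorem holds for every almost complex structure on the smooth manifold $M$ if and only if $b_1(M)=0$, or $\kod(M)=-\infty$, or $\kod(M)=1$ and the base $\Sigma$ of the elliptic fibration satisfies $b_1(\Sigma)=b_1(M)$.
\end{cor}

\section{Explicit examples on tori}\label{examples}

Recall that an LCS structure $(F,\theta)$ is of the first kind if some vector field $T$ satisfies $\mathcal L_TF=0$ and $\theta(T)=1$. If $\alpha$ is a contact form on $N$, then
$$F=dt\wedge\alpha-d\alpha$$
is such a structure on $S^1\times N$, with $\theta=dt$ and $T=\partial_t$.

\subsection{The $4$-dimensional torus}\label{T4}

On $T^4=(\R/2\pi\Z)^4$, with coordinates $(t,z,x,y)$, consider the coframe
$$e^1=dt,\quad e^2=dz,\quad e^3=\cos z\,dx+\sin z\,dy,\quad e^4=-\sin z\,dx+\cos z\,dy.$$
Writing $e^{jk}=e^j\wedge e^k$, we have $de^3=e^{24}$ and $de^4=-e^{23}$. These are the structure equations of the Lie algebra $\mathcal A_{3,6}\oplus\mathcal A_1$, which also carries the first example of~\cite{ADL}. The form $\omega=e^{12}+e^{34}=dt\wedge dz+dx\wedge dy$ is the standard K\"ahler form. The contact form $5e^2+2e^3$, one of the classical perturbations of the foliation $dz=0$ of $T^3$ (see~\cite{ET}), gives
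$$F=5e^{12}+2e^{13}-2e^{24},\qquad dF=-2e^{124}=e^1\wedge F.$$
Now put
$$a^1=2e^1+e^4,\quad a^2=2e^2+e^3,\quad a^3=e^2+2e^3,\quad a^4=e^1+2e^4.$$
Expanding, we find
$$3\omega=a^1\wedge a^2+a^3\wedge a^4,\qquad 3F=4\,a^1\wedge a^2+a^3\wedge a^4.$$
So the almost complex structure whose $(1,0)$-forms are spanned by $a^1+ia^2$ and $a^3+ia^4$ is compatible with both $\omega$ and $F$. The form $\omega$ has the hard Lefschetz property, while the Lee form $dt$ of $F$ is not exact.

\subsection{Tori of higher dimension}

We use the theorem of Bourgeois~\cite{Bou}, which rests on Giroux's open books~\cite{Gi}: if $\alpha$ is a contact form on a compact manifold $N$, there are functions $p,q$ on $N$ such that $\alpha+p\,dx+q\,dy$ is a contact form on $N\times T^2$. It is proved for one defining form of the contact structure, and it follows for the others by rescaling. For $N=S^1$ and $\alpha=dz$, one takes $(p,q)=(\cos z,\sin z)$.

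\begin{thm}\label{tori}
For $n\geq2$, the standard complex structure of $T^{2n}$ is a $C^\infty$-limit of almost complex structures compatible both with the standard symplectic form and with an LCS form of the first kind.
\end{thm}

\begin{proof}
We use Lemma~\ref{linear} with the standard flat K\"ahler structure. We show by induction on $n\geq1$ that there are contact forms $\alpha$ on $T^{2n-1}$ for which $F=dt\wedge\alpha-d\alpha$ is simple with positive roots and $J(F)$ is arbitrarily close to the standard structure. For $n=1$, take $\alpha=dz$.

Given $\alpha$, choose $p,q$ as above. Put $\alpha_\varepsilon=\alpha+\varepsilon(p\,dx+q\,dy)$ and $F_\varepsilon=dt\wedge\alpha_\varepsilon-d\alpha_\varepsilon$ on $T^{2n}\times T^2$. Each term of $F_\varepsilon^{n+1}$ contains $dx$ and $dy$ exactly once, so
$$F_\varepsilon^{n+1}=\varepsilon^2F_1^{n+1}.$$
For $\varepsilon\neq0$ this is a volume form, and we can make it positive by changing the sign of $q$.

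The form $F_0$ is simple: its roots are those of $F$ together with $0$. The structure $J(F_0)$ is the product of $J(F)$ with the standard structure of $T^2$. For small $\varepsilon\neq0$, the form $F_\varepsilon$ is therefore simple and has at least $n$ positive roots. The product of all its roots is positive, so the last root is positive too. Finally, $J(F_\varepsilon)$ converges smoothly to $J(F_0)$, which completes the induction.
\end{proof}

\end{document}
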